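\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\ke}{\mathcal{E}}
\newcommand{\km}{\mathcal{M}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\Ch}{{\rm CH}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\id}{{\rm id}}

\begin{document}

\title{Chow motives of K3 surfaces and Zarhin's trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We prove a version of Zarhin's trick that holds for all complex projective
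K3 surfaces. Whatever the degree of $X$, its transcendental Chow motive is a
direct summand of the motive of a polarized O'Grady tenfold of degree $4$ or
$28$. For Picard number at least two, degree $4$ is enough. This reduces
Kimura's conjecture for the infinitely many families of K3 surfaces to the
case of two varieties. If the intersection form is to be preserved, two
families are needed, and no finite number of families of ${\rm K3}^{[n]}$-type
can replace them.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective K3 surface and let $A(X)\subset\Ch_0(X)$ be
the group of $0$-cycles of degree zero. Bloch's conjecture predicts that the
action of a correspondence on $A(X)$ can be read off from its action on
cohomology. Huybrechts \cite{HuSph} confirmed this for cohomologically trivial
Fourier--Mukai equivalences. Many more autoequivalences, including all
symplectic automorphisms, have been treated since, see \cite{CL} and the
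references there.

For arbitrary correspondences the central question is whether the Chow motive
$\hh(X)$ is finite-dimensional in the sense of Kimura and O'Sullivan. This would
make every homologically trivial self-correspondence nilpotent \cite{Ki}. It is
also equivalent to Voisin's conjecture that the tautological rings of all
powers $X^m$ inject into cohomology \cite{Yin}. The question only concerns the
transcendental part $\ttt(X)$ of the decomposition
$$\hh(X)\simeq{\bf 1}\oplus\LL^{\oplus\rho(X)}\oplus\ttt(X)\oplus\LL^2$$
of \cite{KMP}. It has been answered for various special families, see e.g.\
\cite{FF}.

One difficulty is that there is a moduli space of K3 surfaces for each degree
$2d$, and that isogenies only change $d$ by squares. For abelian varieties the
analogous difficulty is removed by Zarhin's trick \cite{Za}. Our main result
does the same for motives of K3 surfaces. The degree of a polarized
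hyperk\"ahler manifold $(M,H)$ will always mean the Beauville--Bogomolov
square $q(H)$.

\medskip

\noindent{\bf Theorem 1.} {\it For every complex projective K3 surface $X$
there is a polarized hyperk\"ahler manifold $(M,H)$ of {\rm OG10}-type and of
degree $4$ or $28$ such that
\begin{itemize}
\item[\rm i)] $\ttt(X)$ is a direct summand of the Chow motive $\hh(M)$, and
\item[\rm ii)] there is a Hodge isometry $T(X)_\QQ\simeq T(M)_\QQ$.
\end{itemize}
One can choose degree $4$ if $\rho(X)\geq2$. One can also do so if
$\NS(X)\simeq\langle 2dk^2\rangle$ with $d$ squarefree and
$d\not\equiv10\ (16)$.}

\medskip

In particular, the motives of all K3 surfaces are summands of the motives of a
bounded family of varieties. Such a boundedness is predicted by the Hodge
conjecture together with Kimura's conjecture (Remark \ref{rem:similar}). Here it
is obtained without either.

The idea of looking for line bundles of bounded degree on moduli spaces of
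sheaves, as a substitute for Zarhin's trick, is due to Charles \cite{Ch}. He
uses four-dimensional moduli spaces, treats an infinite set of degrees, and
applies the result to the Tate conjecture. What is new in Theorem 1 is that all
K3 surfaces are reached, with an ample line bundle and on the level of Chow
motives. The reason is that the N\'eron--Severi group of O'Grady's moduli space
has rank at least three, and ternary forms miss very few square classes.

\medskip

Each of the two degrees gives a single irreducible family. So the infinitely
many families of K3 surfaces are governed by two varieties.

\medskip

\noindent{\bf Theorem 2.} {\it Let $M_4$ and $M_{28}$ be very general polarized
manifolds of {\rm OG10}-type of degree $4$ and $28$.
\begin{itemize}
\item[\rm i)] If $\hh(M_4)$ and $\hh(M_{28})$ are finite-dimensional, then so
is the motive of every complex projective K3 surface.
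\item[\rm ii)] If the Kuga--Satake classes of $M_4$ and $M_{28}$ are algebraic,
then for every complex projective K3 surface $X$ some algebraic correspondence
embeds $T(X)_\QQ$ into the second cohomology of an abelian variety.
\end{itemize}
For K3 surfaces with $\rho(X)\geq2$ only $M_4$ is needed.}

\medskip

Theorem 1 cannot be improved by using fewer families or a smaller second Betti
number. Write $T_d$ for the rational transcendental lattice of a K3 surface
with $\NS\simeq\langle2d\rangle$.

\medskip

\noindent{\bf Theorem 3.} {\it Let $(M_i,H_i)$ be either a finite collection of
polarized hyperk\"ahler manifolds with $b_2\leq23$, or a single polarized
manifold of {\rm OG10}-type. Then for infinitely many squarefree $d$ the space
$T_d$ embeds isometrically into none of the $H_i^\perp\subset H^2(M_i,\QQ)$.}

\medskip

These results fall short of proving finite-dimensionality for all K3 surfaces.
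Theorems 1 and 3 are unconditional, but Theorem 2 is only a reduction, and we
cannot verify its hypotheses. An announced proof of the algebraicity of the
Kuga--Satake class for K3 surfaces \cite{OAI} has been withdrawn and is not used.

\medskip

Section \ref{sec:OG} splits $\ttt(X)$ off the motive of an O'Grady moduli space.
Classes of square $4$ and $28$ are found in Section \ref{sec:small}. In Section
\ref{sec:ample} they are made ample by moving $X$ within its isogeny class.
Section \ref{sec:two} contains the proofs of Theorems 2 and 3. In Section
\ref{sec:Qbar} we descend Theorem 1 to $\bar\QQ$, where it bears on the
Bloch--Beilinson conjecture.

\bigskip

\noindent{\bf Notation.} Chow groups and motives have rational coefficients.
Motives are covariant, so ${\rm Hom}(\hh(V),\hh(W))=\Ch_{\dim V}(V\times W)$. For
a K3 surface $Y$ with Beauville--Voisin class $c_Y$ and dual bases
$(\ell_i)$, $(\ell_i^*)$ of $\NS(Y)_\QQ$, the motive $\ttt(Y)$ is cut out by
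$$\pi_Y:=\Delta_Y-c_Y\times Y-Y\times c_Y-\sum\ell_i\times\ell_i^*.$$
The K3 lattice is denoted $\Lambda$. We identify the positive definite root
lattice $A_2$ with the Eisenstein integers $\ZZ[\omega]$, so that $(b.b)=2N(b)$
with $N$ the norm. Finally, $\Gamma:=\Lambda\oplus A_2(-1)$, with quadratic form
$q$.

\section{The transcendental motive and O'Grady's moduli space}\label{sec:OG}

We begin with two known results. The first allows us to replace $X$ by an
isogenous surface.

\begin{thm}[Huybrechts]\label{thm:isog}
If $X$ and $Y$ are projective K3 surfaces and there is a Hodge isometry
$H^2(X,\QQ)\simeq H^2(Y,\QQ)$, then $\ttt(X)\simeq\ttt(Y)$.
\end{thm}

\begin{proof}
By \cite[Thm.\ 0.2]{HuIso} there is an isomorphism $\hh(X)\simeq\hh(Y)$. For a
transcendental motive $\ttt$ one has ${\rm Hom}(\LL^i,\ttt)=0$ for $i=1,2$ and
${\rm Hom}(\ttt,\LL^i)=0$ for $i=0,1$. So no non-zero morphism between two such
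motives factors through ${\bf 1}$, $\LL$ or $\LL^2$. Hence the transcendental
components of the isomorphism and of its inverse are inverse to each other.
\end{proof}

For the second, let $Y$ be a projective K3 surface with a polarization that is
generic for the Mukai vector $v=(2,0,-2)$. The moduli space of semistable
sheaves with Mukai vector $v$ has a projective symplectic resolution $M(Y)$.
This resolution is an isomorphism over the stable locus $M^s$, and $M(Y)$ is a
hyperk\"ahler manifold of OG10-type \cite{OG,PR1}. Moreover, there is a Hodge
isometry
\begin{equation}\label{eq:H2}
H^2(M(Y),\ZZ)\simeq H^2(Y,\ZZ)\oplus A_2(-1),
\end{equation}
in which the second summand is of type $(1,1)$, see \cite{Ra,PR2}. (In the
description of \cite{PR2}, one has $v^\perp=H^2(Y,\ZZ)\oplus\ZZ\delta$ with
$q(\delta)=-2$. The exceptional divisor $\Sigma$ is orthogonal to $v^\perp$ and
has square $-6$, and $A_2(-1)$ is spanned by $\delta$ and $(\delta+\Sigma)/2$.)

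\begin{prop}\label{prop:summand}
If $M$ is a smooth projective variety birational to $M(Y)$, then $\ttt(Y)$ is a
direct summand of $\hh(M)$.
\end{prop}

\begin{proof}
Fix distinct points $y_1,y_2,y_3\in Y$ and let $U$ be their complement. Fix also
pairwise non-proportional linear forms $\lambda_0,\ldots,\lambda_3$ on $\CC^2$.
For $y\in U$ put
$$E_y:=\ker\Bigl((\lambda_0,\ldots,\lambda_3):\ko_Y^{\oplus2}\longrightarrow
k(y)\oplus k(y_1)\oplus k(y_2)\oplus k(y_3)\Bigr).$$
These sheaves form a flat family over $U$ with Mukai vector $v$.

They are stable. Indeed, a subsheaf $F\subset E_y$ of rank one has degree at
most zero. If its degree is zero, it lies in $\ko_Y\cdot u$ for some
$0\ne u\in\CC^2$. At least three of the $\lambda_i(u)$ are non-zero, and so for
$m\gg0$
$$\chi(F(m))\leq\chi(\ko_Y(m))-3<\chi(\ko_Y(m))-2=\chi(E_y(m))/2.$$
We obtain a morphism $U\to M^s\subset M(Y)$. The closure of its graph is a
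morphism of motives $\beta_0:\hh(Y)\to\hh(M(Y))$.

Next, let $\ke$ be a quasi-universal family on $M^s\times Y$, say of similitude
$s$, see \cite[Sect.\ 4.6]{HL}. Extend ${\rm ch}_2(\ke)/s$ to a class in
$\Ch^2(M(Y)\times Y)$. This is a morphism $\alpha_0:\hh(M(Y))\to\hh(Y)$ with
$\alpha_{0*}[E]={\rm ch}_2(E)$ for every stable sheaf $E$.

Let $\gamma$ be the closure of the graph of a birational map from $M(Y)$ to $M$.
Then $\gamma^t_*\gamma_*=\id$ on $\Ch_0(M(Y))$ by \cite[Ex.\ 16.1.11]{Fu}. Put
$\beta:=\gamma\circ\beta_0$, $\alpha:=\alpha_0\circ\gamma^t$ and
$z:=[y_1]+[y_2]+[y_3]$. For all $y\in U$ we find
$$(\alpha\circ\beta)_*[y]={\rm ch}_2(E_y)=-[y]-z.$$
Thus $\alpha\circ\beta+\Delta_Y+Y\times z$ restricts to zero on $\{y\}\times Y$
for all $y\in U$. By \cite{BS} it is supported on $D\times Y$ for some curve
$D\subset Y$.

As $H^1(Y,\ko_Y)=0$, every divisor class on the product of a smooth curve with
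$Y$ is a sum of pull-backs from the factors. Hence $\alpha\circ\beta+\Delta_Y$
is a sum of external products. In each of them one factor is $[Y]$ or a divisor
class, and the symmetric projector $\pi_Y$ annihilates such classes. It follows
that $\pi_Y\circ\alpha\circ\beta\circ\pi_Y=-\pi_Y$, which proves the assertion.
\end{proof}

\section{Classes of small square}\label{sec:small}

To recognize ample classes we use the description of the K\"ahler cone by Markman
\cite[Sect.\ 5]{Ma} and Amerik--Verbitsky \cite{AV1}, together with the
boundedness of the squares of primitive wall classes \cite{AV2}. We need the
following consequence.

\begin{thm}[Markman, Amerik--Verbitsky]\label{thm:walls}
There is a constant $C$ with the following property. Let $M_0$ be of
{\rm OG10}-type and let $H_0\in\NS(M_0)$ with $q(H_0)>0$. Suppose that no
$w\in\NS(M_0)$ with $-C\leq q(w)<0$ is orthogonal to $H_0$. Then there are a
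hyperk\"ahler manifold $M$ birational to $M_0$ and a Hodge isometry
$H^2(M_0,\ZZ)\simeq H^2(M,\ZZ)$ that sends $H_0$ to an ample class.
\end{thm}

Fix such a constant $C\geq7$. By Dirichlet's theorem we can also fix a prime $p$
with $p\equiv-1\ (8)$ and $p\equiv-1\ (r)$ for all odd primes $r\leq C$. Then
$p>C$, and by quadratic reciprocity
\begin{equation}\label{eq:res}
\text{every prime }r\leq C\text{ is a square modulo }p,\text{ whereas }-1\text{ is not.}
\end{equation}

For a squarefree integer $d>0$ we set
$$n:=dp^2,\qquad L_d:=\langle2n\rangle\oplus A_2(-1),\qquad
e:=\begin{cases}14&\text{if }d\equiv10\ (16),\\ 2&\text{otherwise.}\end{cases}$$
Let $\ell$ be the generator of the first summand of $L_d$. Then
$q(a\ell+b)=2(na^2-N(b))$.

\begin{prop}\label{prop:represent}
There exists $H\in L_d$ with $q(H)=2e$.
\end{prop}

\begin{proof}
We first check that $L_d$ is unique in its genus. By \cite[Thm.\ 1.13.2]{Ni},
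this holds for an even indefinite lattice of rank three under two conditions on
its discriminant group. The $2$-primary part must be cyclic, and each odd
primary part must be cyclic or have two cyclic summands of the same order. Here
the discriminant group is $\ZZ/2n\oplus\ZZ/3$. All its primary parts are cyclic,
except that the $3$-part is $(\ZZ/3)^2$ if $3\mid d$.

An integer that is represented by a lattice over $\RR$ and over every $\ZZ_r$ is
represented by some lattice in the same genus \cite[Ch.\ 9, Thm.\ 1.3]{Ca}. So it
suffices to solve
$$na^2-N(b)=e$$
locally. Over $\RR$ this is clear.

For odd $r$ we take $a=0$, so we need $-e$ to be a norm from $\ZZ_r[\omega]$. If
$r=3$, then $-e\equiv1\ (3)$ is even a square. If $r=7$, then $r$ splits in
$\ZZ[\omega]$ and every element of $\ZZ_7$ is a norm. Any other odd $r$ is
unramified and $-e$ is a unit, hence a norm.

The prime $r=2$ is inert, so the norms from $\ZZ_2[\omega]$ are zero and the
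elements of even valuation. As $p$ is a unit, it suffices to find $a\in\ZZ_2$
for which $da^2-e$ is of this form. For odd $d$ take $a=1$. For $d=2d'$ there
are three cases.
\begin{itemize}
\item If $d'\equiv3\ (4)$, then $d-e=2(d'-1)$ has valuation two.
\item If $d'\equiv5\ (8)$, then $e=14$ and $d-e=2(d'-7)$ has valuation two.
\item If $d'\equiv1\ (8)$, then $d'a^2=1$ is solvable in $\ZZ_2$, and then
$da^2-e=0$.
\end{itemize}
This completes the proof.
\end{proof}

The factor $p^2$ was inserted in $n$ to keep $H$ away from the walls.

\begin{lem}\label{lem:nowall}
If $H\in L_d$ has square $2e$, then no $w\in L_d$ with $-C\leq q(w)<0$ is
orthogonal to $H$.
\end{lem}

\begin{proof}
Write $H=a\ell+b$, and suppose that $w=x\ell+c$ is orthogonal to $H$. Since
$p\mid n$, we have the following congruences modulo $p$:
$$(b.b)\equiv-2e,\qquad(b.c)\equiv0,\qquad q(w)\equiv-(c.c).$$
The plane $A_2/pA_2$ is non-degenerate of discriminant $3$, and $b$ is not
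isotropic in it. So the line $b^\perp$ is spanned by a vector of square $-6e$.
Hence $q(w)\equiv6e\,t^2$ for some $t$, which by (\ref{eq:res}) is a square or
zero. But (\ref{eq:res}) also shows that $-1,\ldots,-C$ are non-squares
modulo $p$.
\end{proof}

In higher Picard number the exceptional square class can be avoided.

\begin{lem}\label{lem:rho2}
If $\rho(X)\geq2$, there is $h\in\NS(X)_\QQ$ with $(h.h)=2d$, where $d>0$ is
squarefree and $d\not\equiv10\ (16)$.
\end{lem}

\begin{proof}
A squarefree $d$ is congruent to $10$ modulo $16$ exactly when
$d\in10\,\QQ_2^{*2}$. The non-zero values of a non-degenerate binary form over
$\QQ_2$ make up a coset of a subgroup of index at most two in $\QQ_2^*$. So they
fill at least four of the eight square classes. Thus the set of
$h\in\NS(X)\otimes\QQ_2$ with $(h.h)/2\in\QQ_2^*\setminus10\,\QQ_2^{*2}$ is open
and non-empty. By weak approximation it contains a rational class of positive
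square. A suitable rational multiple of this class is the required $h$.
\end{proof}

\section{Ample classes: Proof of Theorem 1}\label{sec:ample}

Choose $h\in\NS(X)_\QQ$ with $(h.h)=2d$ and $d>0$ squarefree. If $\rho(X)\geq2$,
choose it as in Lemma \ref{lem:rho2}. We shall construct $(M,H)$ of degree $2e$.

Pick a primitive vector $\ell\in\Lambda$ of square $2n$. This realizes
$L_d=\ZZ\ell\oplus A_2(-1)$ as a primitive sublattice of $\Gamma$. Its orthogonal
complement is the lattice $V:=\ell^\perp\subset\Lambda$ of signature $(2,19)$.
Consider the period domain
$$\Omega:=\{[\sigma]\in\PP(V_\CC)\mid(\sigma.\sigma)=0,\ (\sigma.\bar\sigma)>0\}.$$
Fix $H_0\in L_d$ with $q(H_0)=2e$ by Proposition \ref{prop:represent}, and let
$$W:=\{w\in\Gamma\mid w\perp H_0,\ -C\leq q(w)<0\},\qquad
\Omega^\circ:=\Omega\setminus\bigcup_{w\in W}w^\perp.$$

\begin{lem}\label{lem:open}
The subset $\Omega^\circ\subset\Omega$ is open and non-empty.
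\end{lem}

\begin{proof}
The lattice $H_0^\perp\subset\Gamma$ has signature $(2,21)$. A point
$[\sigma]\in\Omega$ defines a positive plane in $H_0^\perp\otimes\RR$. Changing
the sign of $q$ on the complement of this plane gives a positive definite form,
which depends continuously on $[\sigma]$. On any $w\in W$ orthogonal to $\sigma$
this form takes a value at most $C$. Hence a compact subset of $\Omega$ meets
only finitely many of the hyperplanes $w^\perp$, and $\Omega^\circ$ is open.

Each component of $\Omega$ spans $V_\CC$. So $w^\perp\cap\Omega$ is nowhere dense
unless $w\in V^\perp=L_d$. By Lemma \ref{lem:nowall} this does not happen for
$w\in W$.
\end{proof}

\noindent{\it Proof of Theorem 1.}
By Witt's theorem there is an isometry $\varphi:H^2(X,\QQ)\to\Lambda_\QQ$ with
$\varphi(ph)=\ell$. It sends $H^{2,0}(X)$ to a point of $\Omega$. The group
${\rm O}(V_\RR)$ acts transitively on $\Omega$. Its subgroup ${\rm O}(V_\QQ)$ is
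dense, because every real isometry is a product of reflections. After composing
$\varphi$ with an element of ${\rm O}(V_\QQ)$, we may therefore assume by Lemma
\ref{lem:open} that $\varphi(H^{2,0}(X))\in\Omega^\circ$.

By the surjectivity of the period map, this point is the period of a marked K3
surface $Y$. The surface $Y$ is projective, as $\ell\in\NS(Y)$ has positive
square. By construction, $\varphi$ is a Hodge isometry
$H^2(X,\QQ)\simeq H^2(Y,\QQ)$. So Theorem \ref{thm:isog} gives
$\ttt(X)\simeq\ttt(Y)$.

The marking and (\ref{eq:H2}) identify $H^2(M(Y),\ZZ)$ with $\Gamma$. Under this
identification $H_0\in\NS(M(Y))$, and no element of $W$ is of type $(1,1)$.
Theorem \ref{thm:walls} now yields a hyperk\"ahler manifold $M$ birational to
$M(Y)$ with an ample class $H$ of square $2e\in\{4,28\}$. It is of OG10-type,
since birational hyperk\"ahler manifolds are deformation equivalent \cite{HuHK}.

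Assertion i) follows from Proposition \ref{prop:summand}. Assertion ii) follows
from the Hodge isometries $T(M)\simeq T(M(Y))\simeq T(Y)$ and
$T(Y)_\QQ\simeq T(X)_\QQ$. \qed

\begin{remark}
Passing from $X$ to $Y$ is necessary: the spaces $M(X)$ themselves do not carry
positive classes of bounded square. Given a finite set of integers $e>0$, choose
$X$ with $\NS(X)\simeq\langle2m\rangle$, where $m$ is divisible by every $9e^2$.
A class of square $2e$ on $M(X)$ would give a solution of $ma^2-N(b)=e$. Then
$N(b)=e(9et-1)$ for some integer $t>0$. Coprime positive factors of a norm from
$\ZZ[\omega]$ are again norms. But $9et-1\equiv2\ (3)$ is not a norm.
\end{remark}

\section{The two families}\label{sec:two}

\begin{lem}\label{lem:family}
For $2e\in\{4,28\}$, the polarized manifolds of {\rm OG10}-type of degree $2e$
are the fibres of one smooth projective family $\km\to B$ over a smooth
irreducible variety.
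\end{lem}

\begin{proof}
As $\Gamma$ is even, a vector of square $4$ or $28$ is primitive. Its
divisibility divides both its square and the discriminant $3$, so it is one. By
Eichler's criterion \cite[Prop.\ 3.3]{GHS}, the vectors of square $2e$ form a
single orbit under ${\rm O}^+(\Gamma)$. This is the monodromy group \cite{On}.
Hence any two polarized manifolds of degree $2e$ are related by a parallel
transport operator that respects the polarizations. By \cite[Sect.\ 7]{Ma} they
are then deformation equivalent as polarized manifolds.

By Matsusaka's theorem, a fixed multiple of the polarization embeds all of them
into the same projective space. The corresponding open subset $B$ of the Hilbert
scheme is connected by the above. It is smooth, since polarized deformations are
unobstructed.
\end{proof}

\noindent{\it Proof of Theorem 2.}
i) The family $\km\to B$ is defined over a countable algebraically closed field.
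A very general fibre is therefore isomorphic, as an abstract scheme, to the
geometric generic fibre. So under our hypothesis the latter has a
finite-dimensional motive. That is, its diagonal is a sum of two orthogonal
projectors, of which one has a vanishing exterior power and the other a
vanishing symmetric power.

Specialization is compatible with composition and external products of
correspondences \cite[Sect.\ 20.3]{Fu}. Hence every fibre of $\km\to B$ has a
finite-dimensional motive. Finite-dimensionality passes to direct summands and
direct sums \cite{Ki}. By Theorem 1, it thus holds for $\ttt(X)$ and for $\hh(X)$.

ii) After a finite \'etale base change, the Kuga--Satake varieties of the
primitive second cohomology form an abelian scheme over $B$, and the
Kuga--Satake classes form a flat section \cite{De,An}. The locus where such a
section is algebraic is a countable union of closed subvarieties. By hypothesis
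it is all of $B$.

Now take $(M,H)$ as in Theorem 1. The projection $\hh(M)\to\ttt(X)$ induces an
algebraic embedding of $T(X)_\QQ$ into $T(M)_\QQ\subset H^\perp$. It remains to
compose this with the Kuga--Satake correspondence of $M$.

The last assertion follows from the last part of Theorem 1. \qed

\medskip

By \cite{Ki} and \cite{Yin} this has the following consequence.

\begin{cor}
Suppose that $\hh(M_4)$ and $\hh(M_{28})$ are finite-dimensional, and let $X$ be
any complex projective K3 surface. Then every homologically trivial class in
$\Ch^2(X\times X)$ acts nilpotently on $A(X)$. Moreover, for all $m$ the subring
of $\Ch^*(X^m)$ generated by divisors and diagonals injects into cohomology. \qed
\end{cor}

\noindent{\it Proof of Theorem 3.}
We have $T_d\simeq T\oplus\langle-2d\rangle$, where
$T:=(U^{\oplus2}\oplus E_8(-1)^{\oplus2})_\QQ$ has signature $(2,18)$.

Suppose first that all $b_2(M_i)\leq23$. We may discard those $H_i^\perp$ that do
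not contain $T$. The others are of the form $T\oplus K_i$, with $K_i$ negative
definite of rank at most two. By Witt cancellation, $T_d$ embeds into $H_i^\perp$
only if $K_i$ represents $-2d$.

Choose positive integers $r_i,s_i$ with $K_i\subset\langle-r_i,-s_i\rangle_\QQ$,
and let $d$ be any prime congruent to $-1$ modulo $8\prod r_is_i$. As in
(\ref{eq:res}), no $-r_is_i$ is a square modulo $d$. So all non-zero values of
$K_i$ have even $d$-adic valuation, and $-2d$ is not among them.

Now let $(M,H)$ be of OG10-type with $q(H)=2e$, where $e>0$ is arbitrary. Suppose
that $T_d$ embeds into $H^\perp$. By Witt cancellation its complement in
$\Gamma_\QQ$ is $(\langle2d\rangle\oplus A_2(-1))_\QQ$, and this complement
contains $H$. Thus $da^2-N(b)=e$ has a rational solution, necessarily with
$a\ne0$. So the ternary form $f:=ez^2+N(b)$ represents $d$.

The form $f$ is positive definite. By Hilbert reciprocity it is then anisotropic
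over some $\QQ_r$. It cannot represent $-\det f$ over $\QQ_r$, as the complement
of a representing vector would be a hyperbolic plane. This excludes the
infinitely many squarefree $d>0$ in the class $-\det f\cdot\QQ_r^{*2}$. \qed

\begin{remark}\label{rem:similar}
Theorem 3 concerns isometric embeddings only. The rational quadratic spaces
$U_\QQ$ and $E_{8,\QQ}$ are isometric to all their positive multiples, so $T_d$
is isometric to $T_1$ rescaled by $d$. It follows that for every $X$ there is a
K3 surface $X'$ with a line bundle of square two and an isomorphism of Hodge
structures $T(X)_\QQ\simeq T(X')_\QQ$.

The Hodge conjecture would make this isomorphism algebraic. Kimura's conjecture
would then lift it to an isomorphism $\ttt(X)\simeq\ttt(X')$. So the two
conjectures together predict that the motives of K3 surfaces are bounded.
Theorem 1 confirms this prediction, with tenfolds in place of double planes.
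\end{remark}

\section{K3 surfaces over number fields}\label{sec:Qbar}

The Bloch--Beilinson conjecture predicts that $A(Z)=0$ for every smooth
projective variety $Z$ over $\bar\QQ$ with trivial Albanese variety. See
\cite[Sect.\ 5]{HuSph} for the case of K3 surfaces. Although the proof of
Theorem 1 uses periods, its conclusion descends.

\begin{prop}
Let $X$ be a K3 surface over $\bar\QQ\subset\CC$. Then any $(M,H)$ attached to
$X_\CC$ by Theorem 1 is defined over $\bar\QQ$, and $\ttt(X)$ is a direct summand
of $\hh(M)$ over $\bar\QQ$.
\end{prop}

\begin{proof}
Let $\tau\in{\rm Aut}(\CC)$. The conjugate $M^\tau$ is symplectic, with
$h^{2,0}=1$ and trivial \'etale fundamental group. By the Beauville--Bogomolov
decomposition it is hyperk\"ahler. Its motive contains $\ttt(X_\CC^\tau)$ as a
direct summand. So $T(M^\tau)_\QQ\simeq T(X_\CC^\tau)_\QQ$ as Hodge structures.

There are only finitely many conjugates $X_\CC^\tau$. There are only countably
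many families of polarized hyperk\"ahler manifolds. In each family a given
rational transcendental Hodge structure allows only countably many periods. By
the local Torelli theorem, the $M^\tau$ therefore fall into countably many
isomorphism classes. A complex projective variety with this property is defined
over $\bar\QQ$ \cite{GD}. The same then holds for $H$, since $H^1(M,\ko_M)=0$.

The two correspondences that split off $\ttt(X_\CC)$ are defined over a smooth,
finitely generated $\bar\QQ$-algebra. After enlarging this algebra, so is the
rational equivalence between their composition and $\pi_X$. Specializing at a
$\bar\QQ$-point gives the assertion.
\end{proof}

\begin{cor}
Suppose that $A(M)=0$ for all polarized varieties of {\rm OG10}-type of degree
$4$ and $28$ over $\bar\QQ$. Then $A(X)=0$ for all K3 surfaces over $\bar\QQ$.
For $\rho(X)\geq2$, degree $4$ suffices. \qed
\end{cor}

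\end{document}
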